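\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pu}{\mathcal P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}

\title[]{A counting theorem for Puiseux solutions of algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an algebraic differential equation of order $r$ and degree $d$ has at most $(2r+2)^{r+1}d^{(r+2)2^{r+1}}$ families of Puiseux series solutions that pass the Painlev\'e test, and that there can be as many as $(d/2)^{r+1}/(r+1)!$. In every dimension, this bounds the number of dicritical divisors of a polynomial vector field by an explicit polynomial in its degree.
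\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Let $\Omega\supset k$ be algebraically closed and of infinite transcendence degree over $k$; it supplies the arbitrary constants. We write $\Pu_k\subset\Pu_\Omega$ for the fields of formal Puiseux series in $t$, $v$ for the order in $t$, and $\theta=t\,d/dt$. An algebraic differential equation of order at most $r$ and degree at most $d$ has the form
\begin{equation}\label{ode}
P(Jy)=0,\qquad Jy:=(y,\theta y,\dots,\theta^ry),
\end{equation}
where $P\in\Pu_k[Y_0,\dots,Y_r]$ has total degree at most $d$. We say that two solutions $y=\sum y_\mu t^\mu$ and $\tilde y=\sum\tilde y_\mu t^\mu$ in $\Pu_\Omega$ belong to the same \emph{family} if $y_\mu\mapsto\tilde y_\mu$ defines a $k$-isomorphism between the fields generated by their coefficients. An exponent $\mu$ is \emph{free} for $y$ if $y_\mu$ is transcendental over $k(y_\nu\colon\nu<\mu)$.

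A solution $y$ is \emph{nonsingular} if $dP(Jy)\neq0$. Its \emph{indicial polynomial} $\chi_y\in\Omega[\lambda]\setminus\{0\}$ is then defined by
\[
\sum_{i=0}^r\frac{\partial P}{\partial Y_i}(Jy)\,\lambda^i=t^\beta\chi_y(\lambda)+\text{terms of higher order in }t.
\]
Every free exponent is a root of $\chi_y$. We call $y$, and its family, \emph{unobstructed} if $y$ is nonsingular and every rational root $\mu\geq v(y)$ of $\chi_y$ is simple and free. This is what the test of Kovalevskaya and Painlev\'e requires of a balance~\cite{CM}: each nonnegative resonance brings one arbitrary constant, and no logarithm is needed. For example, the first Painlev\'e equation $y''=6y^2+t$ has the unobstructed family $y=t^{-2}+\cdots+ct^4+\cdots$, with $\chi_y$ proportional to $(\lambda+3)(\lambda-4)$. The definition includes the nonsingular solutions with $r$ free exponents, which we call \emph{principal}. It also includes those for which $\chi_y$ has no rational root.

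For $r=0$, the Newton--Puiseux theorem gives at most $d$ solutions. Briot--Bouquet~\cite{BB} and Fine~\cite{Fi} carried the Newton polygon over to differential equations. Their method was developed by Grigoriev--Singer~\cite{GS} and Cano~\cite{Ca}, and Denef--Lipshitz~\cite{DL} studied the related decision problems. Cano and Fortuny Ayuso~\cite{CF} bounded the \emph{dimension} of the space of series solutions in terms of the order.

The corresponding bound on the \emph{number} of families does not follow from these methods. At each step of the polygon process, a continuum of coefficients or exponents may be admissible. Special values among them can start new families, and such a value may show up only after arbitrarily many further steps. One is thus led to a B\'ezout problem: is the number of unobstructed families bounded in terms of $r$ and $d$ alone, and is the bound polynomial in $d$? We know of no earlier bound for $r\geq2$. Our main theorem answers both questions.

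\begin{thm}\label{main}
For $r\geq1$ and $d\geq2$, let $N(r,d)$ be the supremum of the number of unobstructed families over all equations \eqref{ode} of order at most $r$ and degree at most $d$. Then
\[
\frac{(d/2)^{r+1}}{(r+1)!}\ \leq\ N(r,d)\ \leq\ (2r+2)^{r+1}\,d^{(r+2)2^{r+1}}.
\]
The lower bound is reached already by principal families.
\end{thm}

The coefficients of $P$ are arbitrary and may diverge. The upper bound involves neither their dependence on $t$ nor the size of the resonances. Both requirements on the roots of $\chi_y$ are needed: if either is dropped, an equation of order two can have infinitely many families (Remark~\ref{needed}). We do not determine the optimal exponent of $d$.

Principal families have a geometric meaning. A \emph{dicritical divisor} of a vector field is an exceptional divisor that is not invariant under the lifted foliation. For the relation between these divisors and large sets of separatrices, see Rebelo--Reis~\cite{RR1,RR2}. In dimensions two and three they can be studied through the reduction of singularities of Seidenberg~\cite{Se} and McQuillan--Panazzolo~\cite{MP}. Without using any such reduction, we show in Corollary~\ref{dicritical} that a polynomial vector field of degree $\delta$ on $\C^n$ has at most $(4n\delta)^{n4^n}$ dicritical divisors. We know of no earlier bound in terms of the degree for $n\geq3$.

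There are related counting results of a different kind. Hrushovski--Pillay~\cite{HP} and Binyamini~\cite{Bi} bounded the number of solutions of systems that have finitely many solutions in a differentially closed field; a single equation of positive order is never such a system. Aschenbrenner, van den Dries and van der Hoeven~\cite{ADH} described zero sets in the field of transseries by model-theoretic methods. For order and degree one, Cano, Fortuny Ayuso and Rib\'on~\cite{CFR} estimated the characteristic exponents of an individual solution.

Our proof treats the jets $Jy$ as points of the hypersurface $P=0$ over a valued field. The use of iterated discriminants to control such a hypersurface comes from Zariski's theory of equisingularity~\cite{Za}. The deformation of arcs in Proposition~\ref{tangency} is a simple form of the arc-wise analytic trivialization of Parusi\'nski--P\u aunescu~\cite{PP}. A related theory over valued fields is due to Halupczok~\cite{Ha}. We prove the statement we need directly from the Abhyankar--Jung theorem.

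Here is the plan of the paper. In Section 2, we choose compatible representatives for the families. In Section 3, we show that the initial polynomials of the iterated discriminants control the tangent hyperplanes of $P=0$. In Section 4, we arrange the representatives in a tree and count its leaves, which gives the upper bound. In Section 5, we apply the bound to vector fields. In Section 6, we prove the lower bound and show that the hypotheses cannot be removed.

\section{Representatives for families of solutions}

In this section, we relate free exponents to the indicial polynomial. We then choose solutions in different families that agree for as long as possible.

\begin{lemma}\label{free}
Let $y$ be a nonsingular solution of \eqref{ode}.
\begin{enumerate}
\item[$(a)$] Every free exponent of $y$ is a root of $\chi_y$. In particular, $y$ has at most $r$ free exponents.
\item[$(b)$] If $y$ is principal, then it is unobstructed.
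\item[$(c)$] Suppose that \eqref{ode} has constant coefficients when written in terms of $d/dt$. If $v(y)\neq0$ and $y$ has $r-1$ free exponents, then $y$ is unobstructed.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_y=\sum_i(\partial P/\partial Y_i)(Jy)\theta^i$. If $u\neq0$ and $L_yu=0$, the lowest term of $L_yu$ gives $\chi_y(v(u))=0$.

$(a)$ Let $\mu$ be free. Take a derivation $\partial$ of $\Omega$ that vanishes on $k(y_\nu\colon\nu<\mu)$ and satisfies $\partial y_\mu=1$. Acting on coefficients, $\partial$ commutes with $\theta$ and kills $\Pu_k$. Hence $L_y(\partial y)=0$, and $v(\partial y)=\mu$. The last assertion follows from $\deg\chi_y\leq r$.

$(b)$ The $r$ free exponents are distinct roots of $\chi_y$. So they are all its roots, and they are simple.

$(c)$ Here $L_y(dy/dt)=0$, so $v(y)-1$ is a root of $\chi_y$. It is smaller than every free exponent, and we conclude as in $(b)$.
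\end{proof}

Part $(c)$ shows that Theorem~\ref{main} covers the principal balances at a movable singularity of an autonomous equation, where the position of the singularity is the remaining constant.

Note that the number of free exponents of $y$ is the transcendence degree over $k$ of the field generated by its coefficients. We write $y_{<\mu}=\sum_{\nu<\mu}y_\nu t^\nu$. We call two series \emph{conjugate} if their coefficients correspond under a $k$-isomorphism of the fields they generate.

\begin{lemma}\label{reps}
Any finitely many distinct unobstructed families have representatives $y^1,\dots,y^q$ such that, for all $a,b$ and $\mu\in\Q$,
\begin{equation}\label{compat}
y^a_{<\mu}\text{ conjugate to }y^b_{<\mu}\quad\Longrightarrow\quad y^a_{<\mu}=y^b_{<\mu}.
\end{equation}
\end{lemma}

\begin{proof}
All exponents lie in $\frac1e\mathbb Z$ for some $e$, so it suffices to consider $\mu\in\frac1e\mathbb Z$. Suppose that $y^1,\dots,y^{a-1}$ satisfy \eqref{compat}, and take any $y$ in the next family. Choose $b<a$ and $\mu$ as large as possible such that $y_{<\mu}$ is conjugate to $y^b_{<\mu}$. A largest $\mu$ exists because the families are distinct.

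The coefficient field of $y$ has finite transcendence degree. So the isomorphism sending $y_{<\mu}$ to $y^b_{<\mu}$ extends to an embedding of this field into $\Omega$. Let $y^a$ be the image of $y$. If $y^a_{<\nu}$ is conjugate to $y^c_{<\nu}$ with $c<a$, then $\nu\leq\mu$. Therefore $y^a_{<\nu}=y^b_{<\nu}$, which equals $y^c_{<\nu}$ by induction.
\end{proof}

\section{Iterated discriminants and tangent hyperplanes}

In this section, we study a hypersurface over $\Pu:=\Pu_\Omega$ at all scales $t^\mu$. No differential equation is involved. Put $n=r+1$ and
\[
w(\lambda)=(1,\lambda,\dots,\lambda^r)\in\Omega^n.
\]

\begin{defn}
Let $\Delta$ be a nonzero polynomial on $\Pu^n$, let $x\in\Pu^n$, and let $\mu\in\Q$. The \emph{initial polynomial} $\ini_{x,\mu}\Delta$ is the nonzero polynomial $D$ on $\Omega^n$ such that
\[
\Delta(x+t^\mu Z)=t^\beta D(Z)+\text{terms of higher order in }t.
\]
We say that $\mu$ is \emph{critical} for $(\Delta,x)$ if $D$ is not homogeneous, or if $D(w(\lambda))$ is a nonzero polynomial in $\lambda$ that vanishes at $\lambda=\mu$.
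\end{defn}

We write $\ord D$ for the order of vanishing of $D$ at $Z=0$.

\begin{lemma}\label{newton}
Let $\Delta$, $x$, $\mu$ be as above.
\begin{enumerate}
\item[$(a)$] If $x'-x=t^\mu b+\text{terms of higher order}$, with $b\in\Omega^n$, then $(\ini_{x',\mu}\Delta)(Z)=(\ini_{x,\mu}\Delta)(Z+b)$.
\item[$(b)$] If $\mu'>\mu$, then $\deg\ini_{x,\mu'}\Delta\leq\ord\ini_{x,\mu}\Delta$.
\item[$(c)$] At most $(r+1)(\deg\Delta)^2$ exponents are critical for $(\Delta,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion $(a)$ is immediate. Let $m=\deg\Delta$. Write each nonzero homogeneous part of $\Delta(x+Z)$ as $t^{\beta_i}h_i(Z)+\cdots$, where $h_i\neq0$ has degree $i\leq m$ and the dots have higher order in $t$. Then $\ini_{x,\mu}\Delta$ is the sum of the $h_i$ for which $\beta_i+i\mu$ is minimal. This gives $(b)$.

The minimum is attained more than once for at most $m$ values of $\mu$. For any other $\mu$, the initial polynomial is a single $h_i$, and $h_i(w(\lambda))$ has degree at most $ri$. So there are at most $m+rm(m+1)/2\leq(r+1)m^2$ critical exponents.
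\end{proof}

Next, we choose the projections.

\begin{lemma}\label{coords}
Let $\Delta_0$ be a squarefree polynomial on $\Pu^n$ of degree at most $d$. Let $\Lambda$ be a finite subset of $\Pu^n\times\Q$. There are linear coordinates $z_1,\dots,z_n$ on $\Omega^n$ and nonzero polynomials $\Delta_j\in\Pu[z_1,\dots,z_{n-j}]$, $1\leq j\leq r$, such that the following hold for $0\leq j\leq r$ and $(x,\mu)\in\Lambda$.
\begin{enumerate}
\item[$(i)$] $\deg\Delta_j\leq d^{2^j}$, and $\Delta_j$ contains the monomial $z_{n-j}^{\deg\Delta_j}$.
\item[$(ii)$] If $j<r$, a power of $\Delta_{j+1}$ lies in the ideal of $\Pu[z_1,\dots,z_{n-j}]$ generated by $\Delta_j$ and $\partial\Delta_j/\partial z_{n-j}$.
\item[$(iii)$] $D=\ini_{x,\mu}\Delta_j$ contains the monomial $Z_{n-j}^{\deg D}$.
\item[$(iv)$] $z_1(w(\mu))\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e_n\in\Omega^n\setminus\{0\}$ on which the top degree forms of $\Delta_0$ and of the finitely many $\ini_{x,\mu}\Delta_0$ do not vanish. We also require that $e_n$ is not proportional to any of the $w(\mu)$. The discriminant of $\Delta_0$ in the direction $e_n$ is a nonzero polynomial of degree at most $d^2$, invariant under translation by $e_n$. Let $\Delta_1$ be its squarefree part. If $\Delta_0$ is constant, put $\Delta_1=1$.

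Repeat the construction with $\Delta_1$ on $\Omega^n/\Omega e_n$, where the images of the $w(\mu)$ are nonzero, and continue until the quotient has dimension one. There we take any nonzero vector. Lifting the chosen vectors gives a basis $e_1,\dots,e_n$ of $\Omega^n$, and we take the dual coordinates.
\end{proof}

We recall the form of the Abhyankar--Jung theorem that we need.

\begin{thm}[see \cite{PR}]\label{AJ}
Let $W\in\Omega[[\tau,s]][Z]$ be monic, with discriminant equal to a power of $\tau$ times a unit. Then all roots of $W$ lie in $\Omega[[\tau^{1/m},s]]$ for some $m\geq1$.
\end{thm}

The next proposition is the main step. It says that if a curve lies in the initial hypersurfaces up to some level, and the next one misses its base point, then the curve is tangent to $\Delta_0=0$ to leading order.

\begin{prop}\label{tangency}
In the setting of Lemma~\ref{coords}, let $(x,\mu)\in\Lambda$ and $D_i=\ini_{x,\mu}\Delta_i$. Suppose that $\Delta_0(x)=0$ and that $d\Delta_0(x)=t^\beta\xi+\text{terms of higher order}$, where $\xi$ is a nonzero linear form on $\Omega^n$. Let $\sigma(s)\in\Omega[[s]]^n$ satisfy $\sigma(0)=0$. Assume that for some $j\leq r$,
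\begin{equation}\label{hyp}
D_i(\sigma(s))\equiv0\quad\text{for all }i<j,\qquad D_j(0)\neq0.
\end{equation}
Then $\xi(\sigma'(0))=0$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the valuation ring of $\Pu$ and $\mathfrak m$ its maximal ideal. We substitute $z=x+t^\mu Z$ and divide each $\Delta_i$ by a power of $t$. This does not change $\xi$. So we may assume that $x=0$ and that $\Delta_i\in\mathcal O[Z]$ reduces to $D_i$ modulo $\mathfrak m$. Note that $j\geq1$, because $D_0(0)=0$.

We first move the point off the discriminants. Choose $p_1,\dots,p_{n-1}\in\mathfrak m$ of large order at which $\Delta_1,\dots,\Delta_r$ do not vanish. By $(i)$ and the continuity of roots, there is $p_n\in\mathfrak m$ of large order such that $p=(p_1,\dots,p_n)$ satisfies $\Delta_0(p)=0$. If the orders are large enough, $d\Delta_0(p)$ still has the leading form $\xi$.

Consider the local ring $R=\bigcup_e\Omega[[t^{1/e},s]]$. Call an element of $R$ \emph{monomial} if it is $t^a$ times a unit, with $a\in\Q_{\geq0}$. The monomial elements are exactly those that become units in $R[1/t]$. Let $\pi_i$ denote the projection to the first $n-i$ coordinates. For $i=j,j-1,\dots,0$, we will find $\gamma^i\in R^{n-i}$ such that
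\begin{gather}
\gamma^i|_{s=0}=\pi_ip,\qquad\gamma^i|_{t=0}=\pi_i\sigma,\label{g1}\\
\Delta_i(\gamma^i)\text{ is monomial if }i\geq1,\qquad\Delta_0(\gamma^0)=0.\label{g2}
\end{gather}
For $i=j$, take $\gamma^j=\pi_j(p+\sigma)$. Then $\Delta_j(\gamma^j)$ is a unit, since $D_j(0)\neq0$.

Let $i<j$, and suppose that $\gamma^{i+1}$ has been found. Put $f(Z)=\Delta_i(\gamma^{i+1},Z)\in R[Z]$, where $Z$ now stands for the single variable $Z_{n-i}$. Modulo the maximal ideal of $R$, the polynomial $f$ becomes $D_i(0,Z)$. This is nonzero by $(iii)$, and it vanishes at $Z=0$ by \eqref{hyp}. By Hensel's lemma, $f=WQ$ in $R[Z]$, where $W$ is a distinguished polynomial of positive degree and $Q(0)$ is a unit.

By $(ii)$ and \eqref{g2}, $f$ and $f'$ generate the unit ideal of $R[1/t][Z]$. So do $W$ and $W'$, and hence the discriminant of $W$ is monomial. Theorem~\ref{AJ} gives
\[
W=\prod_a(Z-\zeta_a),
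\]
where the $\zeta_a$ are nonunits of $R$. For $a\neq b$, the difference $\zeta_a-\zeta_b$ divides the discriminant. So it is monomial, and being a nonunit it vanishes at $t=0$. Thus all $\zeta_a$ have the same restriction to $t=0$. By \eqref{hyp} and \eqref{g1}, the component $\sigma_{n-i}(s)$ is a root of $f|_{t=0}$, and hence of $W|_{t=0}$. Therefore
\[
\zeta_a|_{t=0}=\sigma_{n-i}\quad\text{for all }a.
\]

Choose $a$ so that $\varepsilon:=p_{n-i}-\zeta_a|_{s=0}\in\mathfrak m$ has the largest possible order, and define
\[
\gamma^i=(\gamma^{i+1},\zeta_a+\varepsilon).
\]
Then \eqref{g1} holds, and
\begin{equation}\label{product}
\Delta_i(\gamma^i)=\text{unit}\cdot\prod_b(\zeta_a-\zeta_b+\varepsilon).
\end{equation}
If $i=0$, then $\Delta_0(p)=0$ forces $\varepsilon=0$, and so $\Delta_0(\gamma^0)=0$. If $i\geq1$, then $\Delta_i(p)\neq0$ gives $\varepsilon\neq0$, so the factor with $b=a$ is monomial. For $b\neq a$, the factor is a sum of two monomial elements. It can fail to be monomial only if both carry the same power $t^{v(\varepsilon)}$ and the two units add up to a nonunit. In that case $p_{n-i}-\zeta_b|_{s=0}$ would have order greater than $v(\varepsilon)$, contrary to the choice of $a$. Hence \eqref{product} is monomial, and the induction is complete.

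Finally, differentiate $\Delta_0(\gamma^0)=0$ with respect to $s$ at $s=0$. We find that $d\Delta_0(p)$ annihilates the vector $\partial_s\gamma^0|_{s=0}\in\mathcal O^n$. This vector reduces to $\sigma'(0)$ by \eqref{g1}. Therefore $\xi(\sigma'(0))=0$.
\end{proof}

\section{Counting the unobstructed families}

In this section, we prove the upper bound in Theorem~\ref{main}. Proposition~\ref{tangency} will be used twice: to bound the height of a tree of solutions, and to bound its branching.

Let $\Y$ be a finite set of nonzero unobstructed solutions that lie in distinct families and satisfy \eqref{compat}. Let $\Delta_0$ be the squarefree part of $P$, and write $P=Q\Delta_0$. For $y\in\Y$, we have $0\neq dP(Jy)=Q(Jy)\,d\Delta_0(Jy)$. So the leading form $\xi_y$ of $d\Delta_0(Jy)$ satisfies
\begin{equation}\label{xi}
\xi_y(w(\lambda))=c_y\,\chi_y(\lambda),\qquad c_y\in\Omega\setminus\{0\}.
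\end{equation}
Apply Lemma~\ref{coords} with
\[
\Lambda=\{(Jy,v(y-\tilde y))\colon y\in\Y,\ \tilde y\in\Y\cup\{0\},\ \tilde y\neq y\},
\]
and abbreviate $D_j^{y,\mu}=\ini_{Jy,\mu}\Delta_j$. Since $J(t^\mu)=t^\mu w(\mu)$, Lemma~\ref{newton}$(a)$ gives
\begin{equation}\label{shift}
D_j^{y,\mu}(Z)=D_j^{\tilde y,\mu}(Z+c\,w(\mu))\quad\text{if }y-\tilde y=ct^\mu+\text{terms of higher order}.
\end{equation}
Here $c=0$ is allowed.

\subsection{Exponents at which solutions separate}
Put
\[
T=2(r+1)d^{2^{r+1}}-1.
\]

\begin{lemma}\label{height}
Fix $\tilde y\in\Y\cup\{0\}$. As $y$ runs over the elements of $\Y\setminus\{\tilde y\}$ with $v(y-\tilde y)\geq v(y)$, the order $v(y-\tilde y)$ takes at most $T$ values.
\end{lemma}

\begin{proof}
Write $y-\tilde y=ct^\mu+\cdots$ with $c\neq0$. We claim that $\mu$ is critical for some pair $(\Delta_j,J\tilde y)$.

Suppose not. Then all $H_j:=D_j^{\tilde y,\mu}$ are homogeneous. Each of them is either nonzero at $w(\mu)$ or identically zero on the cone $\{a\,w(\lambda)\colon a,\lambda\in\Omega\}$. The polynomial $H_r$ is a multiple of a power of $Z_1$, so $H_r(w(\mu))\neq0$ by $(iv)$. Let $j$ be the first index with $H_j(w(\mu))\neq0$. By \eqref{shift}, condition \eqref{hyp} holds at $(Jy,\mu)$ for both curves
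\[
\sigma(s)=s\,w(\mu),\qquad\sigma(s)=c\,\bigl(w(\mu+s)-w(\mu)\bigr).
\]
Proposition~\ref{tangency} and \eqref{xi} give $\chi_y(\mu)=\chi_y'(\mu)=0$. This is impossible, because $\mu\geq v(y)$ and $y$ is unobstructed. The claim is proved.

By Lemma~\ref{newton}$(c)$, the number of possible $\mu$ is at most
\[
(r+1)\sum_{j=0}^rd^{2^{j+1}}<2(r+1)d^{2^{r+1}}.\qedhere
\]
\end{proof}

Taking $\tilde y=0$, we see that the elements of $\Y$ have at most $T$ distinct leading exponents. Fix one of them, $\mu_0$, and let $\Y_0=\{y\in\Y\colon v(y)=\mu_0\}$.

\subsection{The tree of solutions}

\begin{defn}
A \emph{cluster} is a set of the form $\{\tilde y\in\Y_0\colon v(\tilde y-y)\geq\mu\}$, where $y\in\Y_0$ and $\mu\in\Q$. Let $A$ be a cluster with at least two elements. Its \emph{level} is
\[
\mu(A)=\min\{v(y-\tilde y)\colon y,\tilde y\in A\}\geq\mu_0.
\]
Its \emph{children} are the clusters into which $A$ is divided by the value of the coefficient $y_{\mu(A)}$. A child is \emph{free} if $\mu(A)$ is a free exponent of its elements, and \emph{rigid} otherwise. The \emph{weight} of $A$ is
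\[
U(A)=\prod_{j=0}^r\max\bigl(1,\deg D_j^{y,\mu(A)}\bigr),\qquad y\in A.
\]
A cluster with one element has weight $1$.
\end{defn}

By \eqref{shift}, the weight does not depend on the choice of $y$. By $(i)$, it is at most $d^{2^{r+1}}$.

\begin{lemma}\label{branch}
Let $A$ be a cluster with at least two elements.
\begin{enumerate}
\item[$(a)$] $A$ has at most one free child.
\item[$(b)$] Every child $B$ of $A$ satisfies $U(B)\leq U(A)$.
\item[$(c)$] $\sum_BU(B)\leq U(A)$, where $B$ runs over the rigid children of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=\mu(A)$. All elements of $A$ have the same truncation below $\mu$, and $(Jy,\mu)\in\Lambda$ for each $y\in A$.

$(a)$ If $\mu$ is free for $y,\tilde y\in A$, then $y_{<\mu}+y_\mu t^\mu$ and $y_{<\mu}+\tilde y_\mu t^\mu$ are conjugate. They are equal by \eqref{compat}.

$(b)$ Let $m_j=\deg D_j^{y,\mu}$ for $y\in A$. For a child $B$, let $o_j(B)=\ord D_j^{y,\mu}$ for $y\in B$; this is well defined by \eqref{shift}. Clearly $o_j(B)\leq m_j$. Lemma~\ref{newton}$(b)$ gives
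\begin{equation}\label{UB}
U(B)\leq\prod_{j=0}^r\max(1,o_j(B))\leq U(A).
\end{equation}

$(c)$ Fix $\tilde y\in A$. Let $j$ be the first index for which
\[
g(c):=D_j^{\tilde y,\mu}(c\,w(\mu))
\]
is a nonzero polynomial in $c$. Such an index exists, because $D_r^{\tilde y,\mu}$ depends only on $Z_1$ and $(iv)$ holds.

Let $B$ be a rigid child, let $y\in B$, and put $c_B=y_\mu-\tilde y_\mu$. Since $y$ is unobstructed and $\mu\geq v(y)$ is not free, we have $\chi_y(\mu)\neq0$. By \eqref{shift}, the polynomials $D_i^{y,\mu}$ with $i<j$ vanish on the line $\sigma(s)=s\,w(\mu)$. Proposition~\ref{tangency} and \eqref{xi} therefore force $D_j^{y,\mu}(0)=0$. Thus
\[
1\leq o_j(B)\leq\text{the multiplicity of }c_B\text{ as a root of }g.
\]
The $c_B$ are distinct, so $\sum_Bo_j(B)\leq\deg g\leq m_j$. By \eqref{UB},
\[
\sum_BU(B)\leq\sum_Bo_j(B)\prod_{i\neq j}\max(1,m_i)\leq U(A).\qedhere
\]
\end{proof}

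\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Consider the chains that start at a cluster $A$, pass at each step to a child, and end at a cluster with one element. Suppose that each such chain has at most $h$ steps, of which at most $f$ lead to a free child. We claim that
\begin{equation}\label{count}
|A|\leq U(A)(h+1)^f.
\end{equation}
This is clear if $|A|=1$. Otherwise we use induction on $h$ and Lemma~\ref{branch}. The rigid children contain at most $U(A)h^f$ elements in all. If there is a free child, then $f\geq1$ and it contains at most $U(A)h^{f-1}$ elements. Adding the two bounds gives \eqref{count}.

Now take $A=\Y_0$, and consider a chain ending at $\{\tilde y\}$. The levels along it are distinct numbers of the form $v(y-\tilde y)\geq\mu_0=v(y)$. So the chain has at most $T$ steps, by Lemma~\ref{height}. Each step to a free child occurs at a free exponent of $\tilde y$. So there are at most $r$ such steps, by Lemma~\ref{free}. Hence $|\Y_0|\leq d^{2^{r+1}}(T+1)^r$.

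Summing over the leading exponents and allowing for the solution $y=0$, we obtain
\[
1+|\Y|\leq1+T\,d^{2^{r+1}}(T+1)^r\leq d^{2^{r+1}}(T+1)^{r+1}=(2r+2)^{r+1}d^{(r+2)2^{r+1}}.
\]
By Lemma~\ref{reps}, this bounds the size of every finite set of unobstructed families.
\end{proof}

\section{Dicritical divisors of polynomial vector fields}

In this section, $k=\C$ and $X\neq0$ is a polynomial vector field on $\C^n$, with $n\geq2$. Let $\pi\colon M\to\C^n$ be a birational morphism from a smooth variety. A prime divisor $E\subset M$ is \emph{dicritical} for $X$ if $\dim\pi(E)\leq n-2$ and $E$ is not invariant under the foliation induced by $X$ on $M$. Divisors on different models are identified when they define the same valuation of $F:=\C(x_1,\dots,x_n)$.

\begin{cor}\label{dicritical}
A polynomial vector field of degree at most $\delta\geq1$ on $\C^n$ has at most $(4n\delta)^{n4^n}$ dicritical divisors.
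\end{cor}

\begin{proof}
Put $r=n-1$. We may assume that a dicritical divisor exists. We will construct one equation \eqref{ode} for which every dicritical divisor yields a principal family.

Let $E$ be dicritical. Near a general point of $E$, there are holomorphic coordinates $(s,a_1,\dots,a_r)$ in which $E=\{s=0\}$ and the leaves are given by $a=\mathrm{const}$. We claim that $X$ vanishes on $\pi(E)$. Otherwise, $X$ has a submersive local first integral $\varphi$, with values in $\C^r$, near the image of this point. The map $\varphi\circ\pi$ is a submersion off $E$ and depends only on $a$. So it has generic rank $r$ on $E$, which contradicts $\dim\pi(E)<r$.

Fix a nonzero component $f$ of $X$, and regard $t=f(x)$ as an element of $F$. It vanishes on every dicritical divisor. Changing $s$, we may assume that $t=s^e$ in the above coordinates. Then $g:=X(f)\neq0$, and the derivation $\theta:=tX/g$ of $F$ becomes $\frac1es\partial_s$. Expansion in $s=t^{1/e}$ embeds $F$ into a field of Puiseux series whose coefficients are meromorphic germs in $a$. This embedding respects $\theta$, and it induces the valuation of $E$ normalized by $v(t)=1$.

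Next we choose the unknown, by the usual cyclic vector argument. Put $\partial=X/g$, so that $\partial t=1$. After renumbering the $x_i$, choose a point $p\in\C^n$ at which $g\neq0$ and $dt,dx_1,\dots,dx_r$ are independent. Let $y=\sum_{i=1}^rb_i(t)x_i$ with $b_i\in\C[t]$. Modulo $dt$, the differential of $\partial^jy$ at $p$ is $\sum_ib_i^{(j)}(f(p))\,dx_i$ plus terms involving only lower derivatives of the $b_i$. So we can choose these derivatives successively to make this differential equal to $dx_{j+1}$ for $0\leq j<r$. Then $t,y,\theta y,\dots,\theta^{r-1}y$ are algebraically independent. Let $P$ be the irreducible polynomial over $\C(t)$ with $P(Jy)=0$, and let $F'=\C(t)(Jy)$.

Over $\C(t)$, the field $F$ is the function field of the hypersurface $f(x)=t$, which has dimension $r$ and degree at most $\delta$. We have $\theta^jy=A_j/g^{2j}$, where $A_j\in\C[t][x]$, $A_0=y$, and
\[
A_{j+1}=t\bigl(g^2\,\partial_tA_j+g\,X(A_j)-2j\,A_j\,X(g)\bigr).
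\]
Here $\partial_t$ and $X$ act on the separate variables $t$ and $x$. Since $\deg g\leq2\delta$, we get $\deg_xA_j\leq4j\delta+1$. So $Jy$ is a rational map given by polynomials of degree at most $4r\delta+1$. B\'ezout's theorem yields
\[
[F:F']\cdot\deg P\leq d:=\delta(4r\delta+1)^r.
\]

For a dicritical divisor $E$, expand $y=\sum y_\mu(a)t^\mu$ as above and embed the field generated by the coefficients into $\Omega$. We obtain a solution of \eqref{ode}. It is nonsingular, because $(\partial P/\partial Y_r)(Jy)\neq0$ in $F$. The Jacobian of $(y,\dots,\theta^{r-1}y)$ with respect to $a$ is not identically zero. Hence $r$ of the functions $y_\mu(a)$ have independent differentials, and the solution has $r$ free exponents. It is therefore principal, and unobstructed by Lemma~\ref{free}.

The family of this solution determines the valuation of $E$ on $F'$. That valuation has at most $[F:F']\leq d$ extensions to $F$. By Theorem~\ref{main}, the number of dicritical divisors is at most
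\[
d\cdot(2n)^nd^{(n+1)2^n}\leq(2d)^{4^n}\leq(4n\delta)^{n4^n}.\qedhere
\]
\end{proof}

\begin{rem}
A foliation by curves of degree $\delta$ on $\mathbb P^n$ is given in each of the $n+1$ standard charts by a vector field of degree at most $\delta+1$. So it has at most $(n+1)(4n(\delta+1))^{n4^n}$ dicritical divisors.
\end{rem}

\section{Equations with many families}

We now show that the number of families can grow like $d^{r+1}$, the number of points that a hypersurface of degree $d$ in the space of jets can interpolate.

\begin{prop}\label{lower}
For each integer $e\geq0$, there is an equation of order $r$ and degree at most $2e+1$, with coefficients in $k(t)$, that has at least $q=\binom{e+r+1}{r+1}$ principal families.
\end{prop}

\begin{proof}
The vectors $J(t^i)=t^iw(i)$, $0\leq i\leq r$, form a basis of $k(t)^{r+1}$. So the jets of the polynomials in $k[t]$ of degree at most $r$ are Zariski dense. We can therefore choose such polynomials $y^1,\dots,y^q$, and polynomials $\ell_a\in k(t)[Y]$ of degree at most $e$, with $\ell_a(Jy^b)=\delta_{ab}$.

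For an integer $m\geq r$, let $L$ be the linear form with $L(Ju)=\prod_{i=1}^r(\theta-m-i)\,u$. Put
\[
P(Y)=\sum_{a=1}^q\ell_a(Y)^2\,L(Y-Jy^a).
\]
Then $P(Jy^a+Z)=L(Z)+Q_a(Z)$, where $Q_a$ has only terms of degree at least two. The coefficients of $Q_a$ have order at least $-\nu$ in $t$, for an integer $\nu\geq0$ independent of $m$. Take $m=\nu+r$.

Let $c_1,\dots,c_r\in\Omega$ be algebraically independent over $k$. We solve $L(Ju)=-Q_a(Ju)$ with
\[
u=c_1t^{m+1}+\dots+c_rt^{m+r}+\sum_{i>m+r}u_it^i.
\]
The right side has order at least $2m+2-\nu>m+r$. Its coefficient of $t^i$ involves only coefficients of $u$ of index less than $i$. Since $L(w(i))\neq0$ for $i>m+r$, the $u_i$ are determined recursively.

The solution $y^a+u$ is nonsingular, because $\partial P/\partial Y_r$ has leading term $1$ there. Its exponents $m+1,\dots,m+r$ are free, so it is principal. Its truncation below $m+1$ is $y^a\in k[t]$, so different $a$ give different families.
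\end{proof}

Take $e=\lfloor(d-1)/2\rfloor$. Then $e+1\geq d/2$, so $q\geq(d/2)^{r+1}/(r+1)!$. This completes the proof of Theorem~\ref{main}.

\begin{rem}\label{needed}
Neither condition on the roots of $\chi_y$ can be dropped. Let $c\in\Omega$ be transcendental over $k$.

$(a)$ The equation $y\,\theta^2y-(\theta y)^2=0$ has the solution $y=ct^\mu$ for every $\mu\in\Q$. Here $\chi_y=c(\lambda-\mu)^2$. The only root is free, but it is not simple.

$(b)$ The equation $(\theta^2y)^2-y\,\theta y\,\theta^2y+(\theta y)^3=0$ has the solution $y=a+ct^a$ for every rational $a>0$. Here $\chi_y=a^2c\,\lambda(\lambda-a)$. Both roots are simple, but the root $0=v(y)$ is not free.

In each case we obtain infinitely many families of nonsingular solutions.
\end{rem}

\begin{rem}
The exponent of $d$ in our upper bound comes from the squaring of degrees in Lemma~\ref{coords}. We do not know whether $N(r,d)=O(d^{r+1})$ for fixed $r$.
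\end{rem}

\end{document}
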